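\documentclass[12pt]{article}
\usepackage[fleqn]{amsmath}
\usepackage{latexsym}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\def\qed{\hfill$\Box$\medskip}
\def\A{\mathcal{A}}
\def\C{\mathcal{C}}
\def\F{\mathcal{F}}
\def\I{\mathcal{I}}
\begin{document}
\title{A sum of squares and Erd\H os-Ko-Rado graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A graph is \emph{$r$-EKR} if the maximum size of an intersecting family of its independent $r$-sets is attained by taking all those through one vertex. Holroyd and Talbot proved that this holds for disjoint unions of at least $r$ complete graphs of orders at least two, and for powers of paths. We give short, self-contained proofs of both theorems.

For complete graphs we compress once in each component and then expand a single sum of squares. No earlier intersection theorem is needed. For paths a pigeonhole argument reduces $r$ directly to $r-1$.
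\end{abstract}

\section{Introduction}
Let $G$ be a finite graph and let $r\geq 1$. Write $\I^{(r)}(G)$ for the family of all sets of $r$ pairwise non-adjacent vertices. The \emph{star} at a vertex $v$ is
\[
\I_v^{(r)}(G)=\{A\in\I^{(r)}(G):v\in A\}.
\]
A family $\A$ is \emph{intersecting} if $A\cap B\neq\emptyset$ for all $A,B\in\A$. We call $G$ \emph{$r$-EKR} if every intersecting $\A\subseteq\I^{(r)}(G)$ satisfies $|\A|\leq\max_v|\I_v^{(r)}(G)|$.

The name comes from the theorem of Erd\H os, Ko and Rado \cite{EKR}, which says that an edgeless graph on at least $2r$ vertices has this property. Its analogue for signed sets is the following.

\begin{thm}[Deza and Frankl \cite{DF}, Bollob\'as and Leader \cite{BL}]\label{equalthm}
For $t\geq 2$, a graph with at least $r$ components, all equal to $K_t$, is $r$-EKR.
\end{thm}

Our purpose is to give simpler proofs of the two main results of \cite{HT}. The first allows the components to have different orders.

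\begin{thm}[Holroyd and Talbot \cite{HT}]\label{completethm}
Suppose that $G$ has $n\geq r$ components and that each is complete and has at least two vertices. Then $G$ is $r$-EKR.
\end{thm}

For the second, let $P_n^k$ be the graph on $[n]=\{1,\ldots,n\}$ in which distinct vertices are adjacent when they differ by at most $k$.

\begin{thm}[Holroyd and Talbot \cite{HT}]\label{paththm}
For all $n,k,r\geq 1$ the graph $P_n^k$ is $r$-EKR.
\end{thm}

In \cite{HT} each theorem is proved by a double induction, on $r$ and on the order of the graph. This uses two lemmas on edge contraction, and one has to know where the largest star lies in each graph that arises. For Theorem \ref{completethm} the induction ends at Theorem \ref{equalthm}, which needs a separate proof by shifting \cite{DF} or by the cycle method \cite{BL}. Theorem \ref{paththm} can also be deduced from Talbot's theorem on powers of cycles \cite{JT,BF}; see the survey \cite{Hu}. (A supplementary theorem in \cite{HT}, on unions containing an isolated vertex, is not considered here.)

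A second route to Theorem \ref{completethm} has recently opened. After a standard compression it is a case of Kleitman's weighted form of Chv\'atal's conjecture, proved by Chang, Liu and Liu \cite{CLL} and then, more briefly, by Ellis, Filmus and Friedgut \cite{EFF}. The latter paper is the closest to ours. From it we take the function $h$ used below, together with the plan of placing a sum of squares between $2|\A|$ and twice the size of the largest star by means of Parseval's identity. There the sum is the trace of the square of a matrix, and the lower bound is obtained by constructing two linearly independent systems of eigenvectors.

The new step here is to regard independent sets as points of $\{-1,0,1\}^n$ and to evaluate the polynomial $h$ at these points. The lower bound can then be read off, because $2|\A|$ of the squares equal $1$. The proof needs no matrix, no contraction, no appeal to Theorem \ref{equalthm}, and no information about which star is largest. It also makes no use of the sizes of the sets, and so gives the following.

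\begin{thm}\label{generalthm}
Suppose that every component of $G$ is complete and has at least two vertices. Let $\F$ be a family of non-empty independent sets that is closed under replacing a vertex by another in the same component. Then every intersecting $\A\subseteq\F$ satisfies $|\A|\leq\max_v|\{B\in\F:v\in B\}|$.
\end{thm}

For components of equal order this is the bound conjectured by Borg \cite{B1} for signed sets. We claim only the proof as new, since this statement too follows from \cite{CLL} by compression (compare \cite{B2}).

We use one lemma for each main theorem. Say that $\A$ is \emph{intersecting on} $X$ if $A\cap B\cap X\neq\emptyset$ for all $A,B\in\A$, including $A=B$. The first lemma is a one-pass form of the usual compression of signed sets (see \cite{DF,B1}).

\begin{lem}\label{rootlem}
Let $G$ be a disjoint union of complete graphs on $V_1,\ldots,V_n$ and choose $a_i\in V_i$ for each $i$. If $\A\subseteq\I^{(r)}(G)$ is intersecting, then $\I^{(r)}(G)$ contains a family of size $|\A|$ that is intersecting on $\{a_1,\ldots,a_n\}$.
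\end{lem}

The second does in one step the work of the repeated contractions at the end of the path in \cite{HT}. It removes the induction on $n$ and the need for either contraction lemma.

\begin{lem}\label{pathlem}
If $r\geq 2$ and $\A\subseteq\I^{(r)}(P_n^k)$ is intersecting, then there are intersecting families $\C_j\subseteq\I^{(r-1)}(P_j^k)$, for $1\leq j\leq n-k-1$, whose sizes sum to $|\A|$.
\end{lem}

\section{Proofs}
\emph{Proof of Lemma \ref{rootlem}:}
Suppose that $\A$ is intersecting on a set $X\supseteq V_i$. Group the members $A$ that meet $V_i$ according to $A\setminus V_i$. In each member that is alone in its group, replace the vertex from $V_i$ by $a_i$. This does not change the size of the family.

The new family is intersecting on $(X\setminus V_i)\cup\{a_i\}$. Indeed, if $A,B\in\A$ share a vertex of $X\setminus V_i$, they still do so afterwards. If not, both meet $V_i$, and every set in the group of $A$ must contain the single vertex of $B\cap V_i$. So $A$ is alone in its group, as is $B$ by symmetry, and afterwards both contain $a_i$.

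Start with $X=V(G)$ and do this for $i=1,\ldots,n$.\qed

\emph{Proof of Lemma \ref{pathlem}:}
For $C\in\I^{(r-1)}(P_n^k)$ let $d(C)$ be the number of $x>\max C$ with $C\cup\{x\}\in\A$, and put
\[
\C_j=\{C:\max C\leq j<\max C+d(C)\}\subseteq\I^{(r-1)}(P_j^k).
\]
Each such $x$ satisfies $\max C+k<x\leq n$, so $C$ lies in exactly $d(C)$ of the families $\C_1,\ldots,\C_{n-k-1}$. Their sizes therefore sum to $\sum_C d(C)=|\A|$.

Suppose that $C,D\in\C_j$ are disjoint, with $p=\max C<q=\max D$. As $d(D)>0$, there is $y>q$ with $D\cup\{y\}\in\A$. This set misses $C$, so it contains every $x$ counted by $d(C)$. Since $k\geq 1$, each such $x$ either equals $y$ or satisfies $p+2\leq x\leq q$. Hence $d(C)\leq q-p$, contradicting $q\leq j<p+d(C)$.\qed

\emph{Proof of Theorem \ref{completethm}:}
Let $\A\subseteq\I^{(r)}(G)$ be intersecting and let $M$ be the size of a largest star. Choose distinct vertices $a_i,b_i$ in the $i$th component. By Lemma \ref{rootlem} we may assume that $\A$ is intersecting on $\{a_1,\ldots,a_n\}$.

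Call $x\in\{-1,1\}^n$ \emph{good} if there is $A\in\A$ such that $x_i=1$ whenever $a_i\in A$. By our assumption $x$ and $-x$ cannot both be good, so we may define
\[
h(x)=\begin{cases}1,&\text{if $x$ is good},\\ -1,&\text{if $-x$ is good},\\ 0,&\text{otherwise}.\end{cases}
\]
The monomials $x_T=\prod_{i\in T}x_i$, for $T\subseteq[n]$, are an orthonormal basis for the real functions on $\{-1,1\}^n$ under the uniform probability measure. Write $h(x)=\sum_T c_Tx_T$. Since $h$ has mean zero and $h^2\leq 1$,
\begin{equation}\label{parseval}
c_\emptyset=0\quad\text{and}\quad\sum_T c_T^2\leq 1.
\end{equation}
The same polynomial defines $h(z)$ for $z\in\{-1,0,1\}^n$. It has degree at most one in each variable, so $h(z)$ is the average of $h$ over all ways of replacing the zeros of $z$ by signs.

For $B\in\I^{(r)}(G)$ define $z(B)\in\{-1,0,1\}^n$ to have $i$th coordinate $1$ if $a_i\in B$, $-1$ if $b_i\in B$, and $0$ otherwise. Interchanging $a_i$ and $b_i$ permutes $\I^{(r)}(G)$. It negates the $i$th coordinate of $z(B)$ and fixes the others.

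If $A\in\A$ then every way of replacing the zeros of $z(A)$ by signs gives a good point, so $h(z(A))=1$ and $h(-z(A))=-1$. Thus $h(z(B))$ equals $1$ on $\A$, and equals $-1$ on the copy of $\A$ obtained by making all $n$ interchanges. Summing over $B\in\I^{(r)}(G)$ gives
\[
2|\A|\leq\sum_B h(z(B))^2=\sum_{S,T}c_Sc_T\sum_B z(B)_S\,z(B)_T.
\]
If $S\neq T$ the inner sum is zero, because interchanging $a_i$ and $b_i$ for one $i\in S\triangle T$ changes its sign. If $S=T$ and $i\in T$, it is at most the number of sets $B$ containing $a_i$ or $b_i$, and hence at most $2M$. So (\ref{parseval}) gives
\[
2|\A|\leq 2M\sum_{T\neq\emptyset}c_T^2\leq 2M.
\]
\qed

\emph{Proof of Theorem \ref{paththm}:}
We show by induction on $r$ that, for all $n$, every intersecting $\A\subseteq\I^{(r)}(P_n^k)$ has size at most $|\I_1^{(r)}(P_n^k)|$. For $r=1$ this says that $|\A|\leq 1$, which is clear. For $r\geq 2$, Lemma \ref{pathlem} and the inductive hypothesis give
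\[
|\A|=\sum_{j=1}^{n-k-1}|\C_j|\leq\sum_{j=1}^{n-k-1}|\I_1^{(r-1)}(P_j^k)|=|\I_1^{(r)}(P_n^k)|.
\]
The last equality counts the members of the star according to their largest element, $j+k+1$.\qed

\emph{Proof of Theorem \ref{generalthm}:}
The replacements in the proof of Lemma \ref{rootlem} keep $\A$ inside $\F$, and each interchange of $a_i$ and $b_i$ permutes $\F$. The proof of Theorem \ref{completethm} therefore applies word for word, with $\F$ in place of $\I^{(r)}(G)$ and $M=\max_v|\{B\in\F:v\in B\}|$.\qed

\end{document}
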